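\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\self}[1]{\left| #1\cap #1 \right|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nonsimple closed geodesics and totally geodesic surfaces in hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s_k(X)$ be the minimal length of a closed geodesic with at least $k$ self-intersections in a hyperbolic manifold $X$. For closed $X$ of any dimension, we prove that $s_k(X)$ has order $\sqrt k$ if and only if $\pi_1(X)$ has a non-elementary Fuchsian subgroup. In that case we determine $\lim s_k(X)/\sqrt k$, and show that every limit of minimizers lies on one totally geodesic surface. In a cusped orientable $3$-manifold, $s_k(X)=2\log k+O(1)$ if and only if there is a totally geodesic surface with a cusp. We also show that the bound $2\cosh^{-1}(2k+1)$ for surfaces fails in dimension three for every $k$, and that no positive lower bound holds in all dimensions.
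\end{abstract}

\section{Introduction}

A closed geodesic on a hyperbolic surface needs length in order to cross itself, and much is known about how much it needs. The same question can be asked in a hyperbolic manifold of any dimension. How short can a closed geodesic with $k$ self-intersections be, and where do the shortest ones lie?

Hyperbolic manifolds in this paper are complete and need not be orientable, and closed geodesics are primitive. We write $\ell(\gamma)$ for the length of $\gamma$ and $\self{\gamma}$ for its self-intersection number, to which a point visited $m$ times contributes $\binom m2$. A \emph{$k$-geodesic} is a closed geodesic with $\self{\gamma}\geqslant k$. Let $s_k(X)$ be the infimum of the lengths of the $k$-geodesics of $X$, or $\infty$ if there are none. Let $M_k^{(n)}$ be the infimum of $s_k(X)$ over all hyperbolic $n$-manifolds.

Basmajian \cite{Bas} found two growth laws for surfaces: $s_k(X)$ has order $\sqrt k$ when $X$ is compact, and order $\log k$ when $X$ has a cusp. The shortest $k$-geodesics of a fixed surface were studied further by Erlandsson and Parlier \cite{EP}, Vo \cite{Vo} and Chen \cite{Chen}. For the infimum over all surfaces, Yamada \cite{Yam} settled the case $k=1$, and Shen and Wang \cite{SW} found the growth rate $2\log k$. Basmajian, Parlier and Vo \cite{BPV} obtained the exact value for very large $k$, and Shen lowered their threshold:

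\begin{thm}[\cite{Shen}]\label{thm:shen}
For $k>1750$, the minimal length of a $k$-geodesic on an orientable finite-type hyperbolic surface is $2\cosh^{-1}(2k+1)$.
\end{thm}

In dimension at least three, topology never forces a self-intersection, and earlier work concerns whether any occur. Chinburg and Reid \cite{CR} constructed closed hyperbolic $3$-manifolds in which every closed geodesic is simple; see also \cite{BW}. Luo and Markovi\'c \cite{LM} showed that in every closed hyperbolic manifold of dimension at least three, most closed geodesics are simple; see also \cite{HY}. A totally geodesic surface always supplies nonsimple closed geodesics. The converse is false, by examples of Jones and Reid \cite{JR}.

We prove that the converse becomes true for geodesics with many self-intersections. In fact, each of Basmajian's two laws detects totally geodesic surfaces.

Let $X=\Gamma\backslash\bbh^n$. For a hyperbolic plane $\Pi\subset\bbh^n$ with stabilizer $\Gamma_\Pi$, the complete hyperbolic surface $S=\Gamma_\Pi\backslash\Pi$ has a totally geodesic immersion in $X$. If $\Gamma_\Pi$ is non-elementary, we call $\Pi$ a \emph{Fuchsian plane} and $S$ a \emph{Fuchsian surface} of $X$. Such a surface may have infinite area. Put
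$$\kappa(S)=\sup\left\{\frac{\self{\alpha}}{\ell(\alpha)^2}\ :\ \alpha\text{ is a closed geodesic of }S\right\},$$
with lengths and self-intersections measured in $S$. This is a self-intersection version of the interaction strength studied by Torkaman \cite{Tor}.

\begin{thm}\label{thm:main}
Let $X$ be a closed hyperbolic $n$-manifold.
\begin{enumerate}
\item If $X$ has no Fuchsian surface, then $s_k(X)\geqslant c\sqrt{k\log k}$ for some $c>0$.
\item If $X$ has a Fuchsian surface, then
$$\lim_{k\to\infty}\frac{k}{s_k(X)^2}=\max_S\kappa(S)\in(0,\infty),$$
where $S$ runs over the Fuchsian surfaces of $X$. Every weak accumulation point, as $k\to\infty$, of the normalized length measures of shortest $k$-geodesics in $T^1X$ is carried by a single maximizing surface.
\end{enumerate}
\end{thm}

The main step is a structure theorem for individual geodesics. Its constant depends on the manifold only through the dimension and a lower bound for the injectivity radius.

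\begin{thm}\label{thm:structure}
Let $X$ be a hyperbolic $n$-manifold with injectivity radius at least $\epsilon$, and let $\gamma$ be a closed geodesic of length $L\geqslant2$. At all but $C(n,\epsilon)L^2/\log L$ of the self-intersections of $\gamma$, the two branches span a Fuchsian plane.
\end{thm}

For the logarithmic law we obtain an exponential gap, and the whole geodesic lies in the surface.

\begin{thm}\label{thm:cusp}
Let $X$ be a noncompact orientable hyperbolic $3$-manifold of finite volume. There are $c,C>0$ such that every closed geodesic $\gamma$ with $\self{\gamma}>Ce^{(1/2-c)\ell(\gamma)}$ lies in a Fuchsian surface with a cusp.

Moreover, $s_k(X)=2\log k+O(1)$ if and only if $X$ has a Fuchsian surface with a cusp. In that case, for all large $k$, every shortest $k$-geodesic lies in such a surface.
\end{thm}

When the manifold is allowed to vary, the value in Theorem \ref{thm:shen} is no longer optimal.

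\begin{thm}\label{thm:universal}
There is an absolute constant $C$ such that for every $k\geqslant1$,
$$2\log k-C\leqslant M_k^{(3)}\leqslant\cosh^{-1}\bigl((2k+1)^2\bigr)<2\cosh^{-1}(2k+1),\qquad \lim_{n\to\infty}M_k^{(n)}=0.$$
\end{thm}

In the Klein model the lifts of a geodesic are straight lines. It is a familiar principle of incidence geometry that many crossings among lines come from multiple points, planes or doubly ruled quadrics; its strongest form is due to Guth and Katz \cite{GK}. Section \ref{section2} collects the elementary facts that we need. In Section \ref{section3} we show that a plane or quadric containing many lifts near a point still contains many at distance $c\log L$. If its stabilizer is elementary, this uses up too much of the length of $\gamma$. Section \ref{section4} deduces Theorem \ref{thm:main}. Section \ref{section5} treats cusps by a Diophantine argument, and Section \ref{section6} proves Theorem \ref{thm:universal}.

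Several questions remain. We do not know whether $\log L$ in Theorem \ref{thm:structure} can be replaced by a power of $L$, or whether some cusped $3$-manifold has no Fuchsian surface with a cusp. We do not determine $M_k^{(3)}$ exactly, and we do not treat the range $k\leqslant1750$ for surfaces.

\section{Crossings, planes and reguli}\label{section2}

\subsection{Crossings}

Let $\gamma$ be a closed geodesic of length $L$ in $X=\Gamma\backslash\bbh^n$, and let $\call$ be the set of its lifts. Since $\Gamma$ acts freely, no element reverses a lift, so the lifts can be oriented $\Gamma$-invariantly. A \emph{crossing} is an unordered pair of distinct lifts which meet. Its stabilizer is trivial, and $\self{\gamma}$ is the number of $\Gamma$-orbits of crossings.

Equivalently, $2\self{\gamma}$ is the number of points $(s,t)$ in the torus $(\bbr/L\bbz)^2$ with $s\neq t$ and $\gamma(s)=\gamma(t)$. Two distinct lines meet at most once. Hence those points for which the injectivity radius at $\gamma(s)$ is at least $\epsilon$ are $\epsilon$-separated in the torus, and
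\begin{equation}\label{eqn:thick}
\#\{\text{self-intersections at points of injectivity radius}\geqslant\epsilon\}\leqslant C(\epsilon)L^2.
\end{equation}

\begin{lemma}\label{lemma:angle}
Suppose $X$ has injectivity radius at least $\epsilon$. Then at most $\eta(\theta)L^2$ orbits of crossings have angle outside $[\theta,\pi-\theta]$, where the function $\eta$ depends only on $\epsilon$, and $\eta(\theta)\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Choose a crossing $(l,l')$ in each orbit, and consider the sets
$$W(l,l')=\{(y,y')\in l\times l' : d(y,y')<\epsilon\}.$$
They project to the torus injectively and with disjoint images. Indeed, two points with the same image have the form $(y,y')$ and $(gy,g'y')$, where $g,g'\in\Gamma$ also match the corresponding lifts. Then $d(gy',g'y')<2\epsilon$, so $g=g'$. The two crossings are therefore the same, and $g=1$.

Thus the areas of these sets add up to at most $L^2$. The area of $W(l,l')$ depends only on $\epsilon$ and the angle, and tends to infinity as the angle tends to $0$ or $\pi$.
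\end{proof}

\subsection{Planes and reguli}

View $\bbh^n$ as a ball in $\bbr P^n$, so that geodesics extend to projective lines. A \emph{regulus} is a smooth doubly ruled quadric surface in a projective $3$-space. Three pairwise skew lines in a $3$-space lie on a regulus, and this regulus contains every line that meets all three. By a \emph{sheet} we mean a projective plane or a regulus. By B\'ezout's theorem, two distinct sheets have at most four lines in common.

\begin{lemma}\label{lemma:packing}
Let $A_1,\dots,A_J$ be subsets of a set with $N$ elements. Suppose that each has at least $r\geqslant4\sqrt N$ elements, and that any two share at most four. If $d(a)$ is the number of subsets containing $a$, then
$$\sum_j|A_j|\leqslant2N,\qquad \sum_{a:\,d(a)\geqslant2}d(a)\leqslant\frac{16N^2}{r^2}.$$
\end{lemma}

\begin{proof}
Put $D=\sum_j|A_j|=\sum_a d(a)$. Then $\sum_a d(a)(d(a)-1)\leqslant4J^2\leqslant4D^2/r^2$. By the Cauchy--Schwarz inequality,
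$$\frac{D^2}{N}\leqslant\sum_a d(a)^2\leqslant D+\frac{D^2}{4N}.$$
Hence $D\leqslant2N$, and both estimates follow.
\end{proof}

\begin{lemma}\label{lemma:regulus}
If a regulus $Q$ contains a geodesic of $\bbh^n$, then its stabilizer in $\Gamma$ is elementary.
\end{lemma}

\begin{proof}
The regulus spans a Lorentzian subspace $V\subset\bbr^{n,1}$ of dimension four. Its equation is $\langle Ax,x\rangle=0$, where $A$ is an invertible self-adjoint operator on $V$, unique up to a scalar. Taking determinants shows that every element of the stabilizer conjugates $A$ to $\pm A$.

Suppose the stabilizer is non-elementary. Then so is the subgroup commuting with $A$, which therefore contains loxodromic elements with three distinct attracting fixed points. These give null vectors $v_1,v_2,v_3\in V$. Each spans the top eigenspace of an element commuting with $A$, so it is an eigenvector of $A$. No two of them are orthogonal, so they have the same eigenvalue $a\neq0$. They span a Lorentzian $3$-space; let $e$ be its unit normal in $V$. The equation of $Q$ now reads
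$$a\langle x,x\rangle+b\langle x,e\rangle^2=0.$$
Along a unit-speed geodesic $x(s)$ contained in $Q$ we have $\langle x,x\rangle=-1$. So $\langle x(s),e\rangle$ is a nonzero constant. But it is a linear combination of $\cosh s$ and $\sinh s$, a contradiction.
\end{proof}

\section{Self-intersection estimate in thick manifolds}\label{section3}

In this section we prove Theorem \ref{thm:structure}. Constants depend only on $n$ and $\epsilon$. We may assume that $\epsilon\leqslant1/2$ and, by \eqref{eqn:thick}, that $L$ is large.

Let $\caln\subset\bbh^n$ be the preimage of a maximal $\epsilon$-separated subset of $X$. It is $\epsilon$-separated, and every point of $\bbh^n$ is at distance less than $\epsilon$ from it. Let $\caln_0$ be a set of orbit representatives. For $x\in\caln$, let $\call_x$ be the set of lifts meeting $B(x,2)$, and put $N_x=|\call_x|$. Each line of $\call_x$ has length at least $2$ inside $B(x,3)$, and the balls $B(x,3)$, $x\in\caln$, have bounded overlap. Hence
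\begin{equation}\label{eqn:net}
\sum_{x\in\caln_0}N_x\leqslant CL.
\end{equation}
In particular, Lemma \ref{lemma:packing} applies to subsets of $\call_x$ with at least $L^{3/4}$ elements.

\subsection{Rich sheets}

Say that a sheet $Q$ is \emph{rich at} a point $y\in\bbh^n$ if it contains at least $L^{3/4}$ lifts that meet the open ball $B(y,1)$. Define
$$R=\{(y,l,Q) : l\in\call,\ y\in l\subset Q,\ Q\text{ is rich at }y\}.$$
This is a disjoint union, over pairs $(l,Q)$, of open subsets of $l$. So $\Gamma\backslash R$ is a $1$-manifold with a local isometry to the parameter circle $\bbr/L\bbz$ of $\gamma$.

\begin{lemma}\label{lemma:length}
The part of $\Gamma\backslash R$ lying over points of $\bbr/L\bbz$ with more than one preimage has length at most $CL^{1/2}$. In particular, $\Gamma\backslash R$ has length at most $L+CL^{1/2}$.
\end{lemma}

\begin{proof}
Each point of this part has a representative $(y,l,Q)$ with $y\in B(x,1)$ for some $x\in\caln_0$. Then $Q$ contains at least $L^{3/4}$ lines of $\call_x$, and so does another sheet through $l$. For a given $x$, Lemma \ref{lemma:packing} allows at most $16N_x^2L^{-3/2}$ such pairs $(l,Q)$, and each contributes length at most $2$. Now sum over $x$, using \eqref{eqn:net}.
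\end{proof}

\subsection{Most crossings are persistent}

Put $T=(\log L)/(40n)$. A crossing $\{l,l'\}$ at a point $p$ is \emph{persistent in} a sheet $Q$ if $l,l'\subset Q$ and $Q$ is rich at every point of $l\cup l'$ within distance $T$ of $p$.

\begin{prop}\label{prop:persistent}
All but $CL^2/\log L$ orbits of crossings are persistent in some sheet.
\end{prop}

\begin{proof}
Every orbit contains a crossing located in $B(x,1)$ for some $x\in\caln_0$. Fix $x$ and put $r=L^{7/8}$. Call a point of $B(x,1)$ \emph{heavy} if it lies on at least $r$ lifts, and call a sheet \emph{heavy} if it contains at least $r$ lines of $\call_x$. We divide the crossings in $B(x,1)$ into three cases.

\begin{enumerate}
\item \emph{Crossings at heavy points.} Suppose $p$ lies on $m\geqslant r$ lifts. The visits of $\gamma$ to the image of $p$ cut it into $m$ geodesic loops with distinct initial directions. At least $m/2$ of them have length at most $2L/m$, and their lifts starting at $p$ end at distinct points of $\Gamma p$. This orbit is $2\epsilon$-separated, so
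$$m/2\leqslant Ce^{2(n-1)L/m}.$$
Since $m\geqslant L^{7/8}$, this gives $m\leqslant CL/\log L$. By Lemma \ref{lemma:packing}, the multiplicities of the heavy points add up to at most $2N_x$. Hence there are at most $CN_xL/\log L$ crossings in this case.

\item \emph{Crossings neither at a heavy point nor contained in a heavy sheet.} Regard these crossings as the edges of a graph on $\call_x$. We claim that any three vertices $l_1,l_2,l_3$ have at most $2r$ common neighbors.

Suppose first that two of them, say $l_1$ and $l_2$, meet at a point $p\in\bbr P^n$ and span a plane $Q$. A common neighbor passes through $p$ or lies in $Q$. If there is one of the first kind, it crosses $l_1$ at $p$, so $p$ lies on fewer than $r$ lifts. If there is one of the second kind, then $Q$ is not heavy. So there are fewer than $r$ of each kind.

Suppose next that the three lines are pairwise skew and have at least two common neighbors. These two neighbors are skew, and span a $3$-space containing $l_1,l_2,l_3$. All common neighbors lie on the regulus through $l_1,l_2,l_3$. This regulus contains an edge, so it is not heavy. The claim follows.

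By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a graph on $N$ vertices in which any three vertices have at most $t$ common neighbors has $O(t^{1/3}N^{5/3}+N)$ edges. Hence there are at most $CL^{7/24}N_x^{5/3}$ crossings in this case.

\item \emph{Crossings contained in a heavy sheet.} Parametrize each $l\in\call_x$ by arc length, with $l(0)$ the point closest to $x$. Choose points of $\caln$ at distance less than $\epsilon$ from $l(-T-1)$ and from $l(T+1)$, and call this ordered pair the \emph{label} of $l$. There are at most $Ce^{2(n-1)T}\leqslant CL^{1/20}$ labels. By convexity of the distance function, two lines with the same label satisfy $d(l(t),l'(t))<1$ for $|t|\leqslant T+1$.

Let $Q$ be a heavy sheet, containing $m_Q$ lines of $\call_x$. If $l$ is one of them and at least $L^{3/4}$ of them have its label, then $Q$ is rich along $l([-T-1,T+1])$. A crossing in $B(x,1)$ of two such lines is persistent in $Q$. At most $CL^{4/5}$ lines remain, and they take part in at most $CL^{4/5}m_Q$ crossings in $Q$. By Lemma \ref{lemma:packing}, $\sum_Qm_Q\leqslant2N_x$. Hence at most $CL^{4/5}N_x$ crossings in this case fail to be persistent.
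\end{enumerate}

Summing over $x$ by \eqref{eqn:net}, we find at most $C(L^2/\log L+L^{47/24}+L^{9/5})$ exceptional orbits.
\end{proof}

\subsection{Sheets with elementary stabilizer}

\begin{prop}\label{prop:elementary}
At most $CL^2/T$ orbits of crossings are persistent in a sheet with elementary stabilizer.
\end{prop}

\begin{proof}
For a sheet $Q$, let $\Gamma_Q$ be its stabilizer and $R_Q$ the part of $R$ with third entry $Q$. Let $\mu(Q)$ be the length of $\Gamma_Q\backslash R_Q$. By Lemma \ref{lemma:length}, the sum of $\mu(Q)$ over the $\Gamma$-orbits of sheets is at most $2L$.

Suppose $\Gamma_Q$ is elementary. The injectivity radius bound excludes parabolic elements. So $\Gamma_Q$ is trivial, or is generated by a loxodromic element $h$ of translation length at least $2\epsilon$.

The components of $\Gamma_Q\backslash R_Q$ are intervals, or circles of length at least $L$. Discard those shorter than $T$; they take no part in persistent crossings. Cut the others into at most $\mu(Q)/T$ arcs with lengths in $[T,2T]$, and lift each arc to a segment in $\bbh^n$. Every crossing persistent in $Q$ is $\Gamma_Q$-equivalent to a crossing of $\sigma$ and $g\sigma'$, where $\sigma,\sigma'$ are among these segments and $g\in\Gamma_Q$.

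If $h^i\sigma'$ and $h^j\sigma'$ both meet $\sigma$, then $h^{i-j}$ moves some point by at most $4T$, so $|i-j|\leqslant2T/\epsilon$. Hence each pair $\sigma,\sigma'$ accounts for at most $CT$ crossings. Thus $Q$ accounts for at most $C\mu(Q)^2/T$ orbits, and summing over $Q$ finishes the proof.
\end{proof}

By Propositions \ref{prop:persistent} and \ref{prop:elementary} and Lemma \ref{lemma:regulus},
\begin{equation}\label{eqn:structure}
\text{all but $CL^2/\log L$ orbits of crossings are persistent in a Fuchsian plane.}
\end{equation}
This proves Theorem \ref{thm:structure}.

\section{Shortest $k$-geodesics in closed manifolds}\label{section4}

Let $X$ be closed, with injectivity radius at least $\epsilon$. If $X$ has no Fuchsian surface, Theorem \ref{thm:structure} gives $k\leqslant CL^2/\log L$ for every $k$-geodesic of length $L\geqslant2$. Together with \eqref{eqn:thick}, this proves Theorem \ref{thm:main}(1).

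From now on suppose that $X$ has a Fuchsian surface, and put $\kappa^*=\sup_S\kappa(S)$. Every $S$ has injectivity radius at least $\epsilon$, so $\kappa^*<\infty$ by \eqref{eqn:thick}.

\subsection{Geodesics in a Fuchsian surface}

Let $S=\Gamma_\Pi\backslash\Pi$ for some hyperbolic plane $\Pi$, and put $\delta=\epsilon/2$. Let $Z_S$ be the set of pairs $(v,w)\in T^1S\times T^1S$ whose forward geodesic arcs of length $\delta$ meet transversely. Two such arcs meet only once. For a finite measure $\nu$ on $T^1S$ invariant under the geodesic flow, define
$$I(\nu)=\frac{(\nu\times\nu)(Z_S)}{2\delta^2}.$$
Up to normalization, this is Bonahon's intersection form \cite{Bon}. If $\nu$ is the length measure of an oriented closed geodesic $\alpha$ of $S$, then $I(\nu)=\self{\alpha}$.

\begin{lemma}\label{lemma:form}
If $\Gamma_\Pi$ is elementary, then $I(\nu)=0$. Otherwise $I(\nu)\leqslant\kappa(S)\,\nu(T^1S)^2$, and $\kappa(S)>0$.
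\end{lemma}

\begin{proof}
In the elementary case, Poincar\'e recurrence shows that $\nu$ is zero or is carried by the unique closed geodesic of $S$, which is simple.

Suppose $\Gamma_\Pi$ is non-elementary. The pairs whose arcs cross at interior points form an open set. By flow invariance, the rest of $Z_S$ has measure zero for $\nu\times\nu$. Hence $I$ is lower semicontinuous on invariant probability measures. Coud\`ene and Schapira \cite{CS} proved that on a complete non-elementary hyperbolic manifold, every invariant probability measure is a weak limit of normalized length measures of closed geodesics. The inequality follows.

Finally, $\Gamma_\Pi$ has two loxodromic elements whose axes cross in $\Pi$. The sum of the two corresponding length measures has $I>0$, so $\kappa(S)>0$.
\end{proof}

\begin{lemma}\label{lemma:lower}
We have $\liminf_{k\to\infty}k/s_k(X)^2\geqslant\kappa^*$.
\end{lemma}

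\begin{proof}
Let $\alpha$ be a nonsimple closed geodesic of a Fuchsian surface $S=\Gamma_\Pi\backslash\Pi$. Let $l\subset\Pi$ be a lift, let $a$ generate its stabilizer in $\Gamma_\Pi$, and choose $b\in\Gamma_\Pi\setminus\langle a\rangle$. By discreteness, $l$ and $bl$ have no common endpoint. So $a^jb$ is loxodromic for large $j$, and its axis covers a closed geodesic $\gamma_j$ of $X$ with
$$\ell(\gamma_j)\leqslant j\ell(\alpha)+O(1).$$
For $\sqrt j\leqslant i\leqslant j-\sqrt j$, let $l_{j,i}\subset\Pi$ be the axis of $a^{j-i}ba^i$. These lines are translates of one line, different from $l$, by distinct powers of $a$. So they are distinct lifts of $\gamma_j$. They converge to $l$ as $j\to\infty$, uniformly in $i$.

Choose crossings $\{gl,g'l\}$, with $g,g'\in\Gamma_\Pi$, that represent the self-intersections of $\alpha$ in $S$. They are inequivalent under $\Gamma$, because each spans $\Pi$. For large $j$, all the pairs $\{gl_{j,i},g'l_{j,i'}\}$ are crossings, located in a fixed compact set. Only finitely many elements of $\Gamma$ can carry one of these pairs to another. For large $j$, an element that does so must also match the limiting crossings, and is therefore trivial. Hence
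$$\self{\gamma_j}\geqslant(1-o(1))\,j^2\self{\alpha}.$$
For each $k$, take the least large $j$ with $\self{\gamma_j}\geqslant k$. We obtain $\liminf k/s_k(X)^2\geqslant\self{\alpha}/\ell(\alpha)^2$, and the lemma follows.
\end{proof}

\subsection{Limits of long geodesics}

Let $\calf$ be the compact space of pairs $(v,P)$, where $P$ is a tangent $2$-plane of $X$ and $v\in P$ is a unit vector. Parallel transport along the geodesic of $v$ defines a flow $\phi_t$ on $\calf$. For each $\Gamma$-orbit of planes $\Pi$, with $S=\Gamma_\Pi\backslash\Pi$, the natural map $T^1S\to\calf$ is injective. Its images are invariant Borel sets that partition $\calf$, and we call them \emph{leaves}.

\begin{prop}\label{prop:limit}
Let $\gamma_j$ be oriented closed geodesics of lengths $L_j\to\infty$, whose normalized length measures converge to a measure $\lambda$ on $T^1X$. After passing to a subsequence, there is an invariant measure $\nu$ on $\calf$ whose projection to $T^1X$ is at most $\lambda$, and
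$$\limsup_{j\to\infty}\frac{\self{\gamma_j}}{L_j^2}\leqslant\sum_S\kappa(S)\,\nu(T^1S)^2,$$
where the sum is over the Fuchsian surfaces of $X$.
\end{prop}

\begin{proof}
Form the $1$-manifold $\Gamma\backslash R$ for $\gamma_j$. Keep only the components that belong to planes and have length at least $T_j=(\log L_j)/(40n)$. Map them to $\calf$ by sending $(y,l,\Pi)$ to the direction of $l$ and the tangent plane of $\Pi$ at $y$. Let $\nu_j$ be the image of length measure, divided by $L_j$.

By Lemma \ref{lemma:length}, a subsequence of $\nu_j$ converges to a measure $\nu$ whose projection is at most $\lambda$. Each $\nu_j$ is a sum of uniform measures on orbit segments of length at least $T_j$, and $T_j\to\infty$. So $\nu$ is invariant.

Let $Z\subset\calf\times\calf$ be the set of pairs $(\zeta,\zeta')$ for which there are $s,t\in[0,\delta]$ such that $\phi_s\zeta$ and $\phi_t\zeta'$ have the same base point, the same plane, and linearly independent vectors. Let $Z^\theta$ be the subset on which the angle between these vectors lies in $[\theta,\pi-\theta]$. This subset is closed in $\calf\times\calf$.

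Consider the orbits of crossings of $\gamma_j$ that are persistent in a plane and have angle in $[\theta,\pi-\theta]$. Each contributes two squares of side $\delta$, and hence mass $2\delta^2/L_j^2$, to $(\nu_j\times\nu_j)(Z^\theta)$. Different orbits give disjoint squares. By \eqref{eqn:structure} and Lemma \ref{lemma:angle},
$$\limsup_{j\to\infty}\frac{\self{\gamma_j}}{L_j^2}\leqslant\frac{(\nu\times\nu)(Z^\theta)}{2\delta^2}+\eta(\theta).$$
Letting $\theta\to0$, we bound the left side by $(\nu\times\nu)(Z)/(2\delta^2)$.

The two members of a pair in $Z$ lie in the same leaf. By Fubini's theorem, only the countably many leaves of positive measure contribute to $(\nu\times\nu)(Z)$. On the leaf $T^1S$, the set $Z$ restricts to $Z_S$. Hence
$$\frac{(\nu\times\nu)(Z)}{2\delta^2}=\sum_{\text{leaves}}I\bigl(\nu|_{T^1S}\bigr),$$
and Lemma \ref{lemma:form} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
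By Lemmas \ref{lemma:form} and \ref{lemma:lower}, we have $\kappa^*>0$, and shortest $k$-geodesics exist for every $k$. Their lengths tend to infinity by \eqref{eqn:thick}. Take any sequence of them, with $k\to\infty$, whose normalized length measures converge to some $\lambda$. Along the subsequence given by Proposition \ref{prop:limit},
$$\kappa^*\leqslant\liminf\frac{k}{s_k(X)^2}\leqslant\limsup\frac{k}{s_k(X)^2}\leqslant\sum_S\kappa(S)\,\nu(T^1S)^2\leqslant\kappa^*,$$
because $\nu$ has mass at most one. Since every sequence of values of $k$ has such a subsequence, $k/s_k(X)^2\to\kappa^*$.

Equality in the last inequality forces $\nu$ to give mass one to a single leaf $T^1S$, with $\kappa(S)=\kappa^*$. The projection of $\nu$ is then a probability measure bounded by $\lambda$, so it equals $\lambda$.
\end{proof}

\section{Self-intersection estimate in cusps}\label{section5}

In this section we prove Theorem \ref{thm:cusp}. Constants depend only on $X$. Fix horoball neighborhoods of the cusps with disjoint embedded closures. An \emph{excursion} of $\gamma$ is a maximal arc in one of them. Consecutive excursions are a definite distance apart, so a closed geodesic of length $L$ has at most $CL$ excursions.

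For each cusp, fix an upper half-space model in which the corresponding horoball is the region above some height $y_0$. The cusp group acts by a lattice of translations $\Lambda\subset\mathbb C$. By rigidity, we can choose the model so that the matrices of $\Gamma$ in $\mathrm{SL}_2(\mathbb C)$ have entries in a number field \cite[Chapter 3]{MR}.

\subsection{Intersections between excursions}

The next lemma is a three-dimensional version of the winding number estimates in \cite{EP,Vo,Shen}.

\begin{lemma}\label{lemma:excursions}
Let $\alpha,\beta$ be lifts of excursions to the same horoball, possibly equal, with $\ell(\beta)\leqslant\ell(\alpha)$. Then $\alpha$ meets $\beta+\lambda$ for at most $Ce^{\ell(\beta)/2}$ elements $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
The arcs lie on semicircles of radii $r_\alpha=y_0\cosh(\ell(\alpha)/2)$ and $r_\beta=y_0\cosh(\ell(\beta)/2)$. An intersection has some height $y\in[y_0,r_\beta]$, and $\lambda$ is the difference between horizontal positions of $\alpha$ and $\beta$ at that height. As $y$ runs over this interval, each of the monotone functions $\sqrt{r_\alpha^2-y^2}$ and $\sqrt{r_\beta^2-y^2}$ varies by at most $r_\beta$. So $\lambda$ lies on one of four curves of length at most $2r_\beta$. These contain at most $Cr_\beta$ lattice points.
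\end{proof}

Suppose $\gamma$ has excursions. Let $\alpha$ be a longest one, and let $k_0$ be its number of self-intersections. Every other excursion has length at most $L/2$. By Lemma \ref{lemma:excursions} and \eqref{eqn:thick},
\begin{equation}\label{eqn:longest}
\self{\gamma}\leqslant k_0+CL^2e^{L/4},\qquad k_0\leqslant Ce^{\ell(\alpha)/2}.
\end{equation}
If there are no excursions, \eqref{eqn:thick} applies to all self-intersections. In either case $\self{\gamma}\leqslant Ce^{L/2}$, so
\begin{equation}\label{eqn:cusplower}
s_k(X)\geqslant2\log k-C.
\end{equation}

\subsection{The longest excursion}

Write $\hgt$ for the absolute logarithmic Weil height. The height of a matrix is that of the projective point formed by $1$ and its four entries, so that $\hgt(AB)\leqslant\hgt(A)+\hgt(B)+\log2$. Liouville's inequality states that a nonzero element $z$ of a number field of degree $D$ satisfies $|z|\geqslant e^{-D\hgt(z)}$. Fix a base point $o$ outside the horoballs.

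\begin{lemma}\label{lemma:height}
Every $g\in\Gamma$ satisfies $\hgt(g)\leqslant C(d(o,go)+1)$.
\end{lemma}

\begin{proof}
Cut the segment from $o$ to $go$ into its excursions and pieces of length at most one outside the horoballs. This writes $g$ as a product of $O(d(o,go)+1)$ factors. Each factor belongs to a fixed finite set, or comes from an excursion and belongs to one of finitely many cusp groups.

The factor coming from an excursion of length $\ell$ has the form $u_1^{m_1}u_2^{m_2}$, where $u_1,u_2$ generate the cusp group and $|m_1|,|m_2|\leqslant Ce^{\ell/2}$. Up to sign, its entries are affine functions of $m_1,m_2$ with fixed algebraic coefficients. So its height is at most $C(\ell+1)$. Adding the heights of the factors proves the lemma.
\end{proof}

\begin{prop}\label{prop:exact}
There is $c>0$ such that, if $L$ is large and $\self{\gamma}\geqslant e^{(1/2-c)L}$, then $\gamma$ lies in a Fuchsian surface with a cusp.
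\end{prop}

\begin{proof}
Take $c<1/8$; the constants $C$ below do not depend on $c$. By \eqref{eqn:longest}, we have $k_0\geqslant\frac12e^{(1/2-c)L}$.

Lift $\alpha$ to the horoball at infinity. Let $l$ be the lift of $\gamma$ containing it, with endpoints $\xi_+,\xi_-\in\mathbb C$. A translate $l+\lambda$ meets $l$ only if $\lambda$ is parallel to $\xi_+-\xi_-$ and shorter than it. Hence there is a primitive vector $\tau\in\Lambda$ with
$$\frac{\xi_+-\xi_-}{\tau}\in\bbr,\qquad k_0|\tau|\leqslant|\xi_+-\xi_-|=2y_0\cosh\frac{\ell(\alpha)}2.$$
It follows that $|\tau|\leqslant Ce^{cL}$ and $L-\ell(\alpha)\leqslant2cL+C$.

Let $g=\left(\begin{smallmatrix}a&b\\ q&d\end{smallmatrix}\right)\in\Gamma$ translate $l$ forward by $L$. The point where $l$ leaves the horoball is at distance $L-\ell(\alpha)$ from the image under $g$ of the point where it enters. The lattice $\Lambda$ acts cocompactly on the horosphere. So we can write $g=p\,g_0\,p'$, with translations $p,p'$ from $\Lambda$ and $d(o,g_0o)\leqslant2cL+C$.

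The matrix $g_0$ also has lower left entry $q$, and $\tr g=\tr g_0+q\lambda$ for some $\lambda\in\Lambda$. Disjointness of the horoballs gives $|q|\geqslant1/y_0$. Put
$$u=\frac{\tr g}{q\tau}=\frac{\tr g_0}{q\tau}+\frac\lambda\tau,\qquad w=\frac{4}{q^2\tau^2}.$$
Then $|w|\leqslant C$. Since $(\xi_+-\xi_-)^2=((\tr g)^2-4)/q^2$, the number $u^2-w$ is real and at least $k_0^2$. Therefore $|\re u|\geqslant k_0/2$, and
\begin{equation}\label{eqn:imaginary}
2\re u\,\im u=\im w,\qquad |\im u|\leqslant C/k_0\leqslant Ce^{-L/4}.
\end{equation}

Let $j$ be an integer nearest to $\re u$. Then $|u-j|\leqslant1$, so the lattice vector $\lambda'=\lambda-j\tau$ satisfies
$$|\lambda'|\leqslant|\tau|+|\tr g_0|/|q|\leqslant Ce^{cL}.$$
By this bound and Lemma \ref{lemma:height}, the numbers $\tr g_0$, $q$, $\tau$ and $\lambda'$ all have height at most $C(cL+1)$. The same is then true of $\im u=\im(u-j)$, which lies in a fixed number field. By Liouville's inequality, either $\im u=0$ or $|\im u|\geqslant e^{-C(cL+1)}$. If $c$ is small and $L$ is large, the second possibility contradicts \eqref{eqn:imaginary}. So $u$ is real, and by \eqref{eqn:imaginary} so is $w$.

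Consider the line $E=-d/q+\bbr\tau$ in $\mathbb C$. It contains $a/q=-d/q+u\tau$. For real $x\neq0$,
$$g\left(-\frac dq+x\tau\right)=\frac aq-\frac{w}{4x}\,\tau\in E.$$
Hence the vertical plane $\Pi$ over $E$ is preserved by $g$ and by the parabolic element $z\mapsto z+\tau$. These two elements generate a non-elementary group. Since $\Pi$ is invariant under $g$, it contains the axis $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
The first assertion follows from Proposition \ref{prop:exact}, after enlarging $C$ to exclude geodesics of bounded length. If $s_k(X)=2\log k+O(1)$, this assertion applies to every shortest $k$-geodesic with $k$ large. So these geodesics lie in Fuchsian surfaces with cusps.

Conversely, suppose $\Gamma_\Pi$ is non-elementary and contains a parabolic element $p$. Identify $\Pi$ with the upper half-plane so that $p(z)=z+1$. Choose $g_0\in\Gamma_\Pi$ that preserves the orientation of $\Pi$ and does not fix $\infty$.

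For large $j$, the element $p^jg_0$ has translation length $2\log j+O(1)$, and its axis $l$ is a semicircle of diameter $j+O(1)$. So $l$ crosses $p^il$ for $1\leqslant i\leqslant j-O(1)$. The angles between these oriented lines are distinct, so the crossings are inequivalent under $\Gamma$. Hence $s_k(X)\leqslant2\log k+O(1)$, and \eqref{eqn:cusplower} gives the opposite inequality.
\end{proof}

\section{Minimal length over all manifolds}\label{section6}

We prove the three parts of Theorem \ref{thm:universal} in turn.

\subsection{Lower bound in dimension three}

Let $X$ be any hyperbolic $3$-manifold, and let $\Gamma^+$ be the orientation-preserving subgroup of $\Gamma$. Fix $\epsilon$ smaller than half the Margulis constant. Consider the points of $\bbh^3$ moved less than $\epsilon$ by some nontrivial element of $\Gamma^+$. They form a $\Gamma$-invariant union of horoballs and round tubes, at mutual distance at least $\epsilon/2$. Outside this union, every nontrivial element of $\Gamma$ moves points by at least $\epsilon/2$, so \eqref{eqn:thick} applies. A closed geodesic contained in the image of this union is the core of a tube, and is simple.

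\begin{lemma}\label{lemma:tube}
Let $U$ be one of these horoballs or tubes, and let $\alpha,\beta$ be geodesic arcs in $U$ with endpoints on $\partial U$. Then $\alpha$ meets $g\beta$ for at most $C(e^{\ell(\alpha)/2}+e^{\ell(\beta)/2})$ elements $g$ of the stabilizer of $U$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Treating the two cosets separately, we may assume $g\in\Gamma^+$. These elements act on the flat surface $\partial U$ as an $\epsilon$-separated group of translations. For a horoball, the proof of Lemma \ref{lemma:excursions} applies with an absolute constant.

For a tube of radius $r_0$, use cylindrical coordinates $(r,\vartheta,z)$. Each arc meets the core at most once, so intersections on the core account for at most one $g$. Split each arc at its point closest to the core. On each half, $r$ is strictly monotone, and $\vartheta$ and $z$ are monotone. Let $\Delta\vartheta\leqslant\pi$ and $\Delta z$ be the absolute changes between the endpoints of an arc of length $\ell$. The distance formula gives
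$$\sinh^2\frac\ell2=\cosh^2r_0\,\sinh^2\frac{\Delta z}2+\sinh^2r_0\,\sin^2\frac{\Delta\vartheta}2.$$
So the radial projections of the two halves to $\partial U$ have total length at most $\Delta z\cosh r_0+\Delta\vartheta\sinh r_0\leqslant Ce^{\ell/2}$.

If $\alpha$ meets $g\beta$ off the core, then $g$ is the difference between the projections of a point of $\alpha$ and a point of $\beta$ with the same value of $r$. These differences lie on four curves of length at most $C(e^{\ell(\alpha)/2}+e^{\ell(\beta)/2})$, and the lemma follows.
\end{proof}

Suppose a nonsimple closed geodesic $\gamma$ of length $L$ has $m$ excursions into these horoballs and tubes. Each has length at most $L-m\epsilon/2$. Hence
$$\self{\gamma}\leqslant CL^2+Cm^2e^{-m\epsilon/4}e^{L/2}\leqslant C'e^{L/2},$$
which gives $M_k^{(3)}\geqslant2\log k-C$.

\subsection{Upper bound in dimension three}

The lines $\re z=\pm1$ and the circles $|z\mp i|=1$ form a classical Apollonian configuration. They bound four discs with disjoint interiors, so the four reflections generate a discrete free product of groups of order two. The involution $h(z)=2i/z$ exchanges the two lines with the two circles. So if $\sigma_\pm$ are the reflections in the lines, then $\sigma_+,\sigma_-,h$ generate a discrete group isomorphic to
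$$\langle\sigma_+\rangle*\langle\sigma_-\rangle*\langle h\rangle.$$
The words of even length form a torsion-free subgroup $\Gamma$, whose quotient is a nonorientable hyperbolic $3$-manifold.

The group $\Gamma$ contains $p(z)=z+4$. Put $m=2k+1$. The reflection in $\re z=m$ is a word of odd length in $\sigma_\pm$. Composing it with $h$ gives the element
$$g(z)=2m+\frac{2i}{\bar z}$$
of $\Gamma$. Its fixed points satisfy $|z|^2=2m\bar z+2i$, so they are
$$z_\pm=m\pm\sqrt{m^2-m^{-2}}+\frac im.$$
The conformal dilation of $g$ at $z_+$ is $2/|z_+|^2=(m^2+\sqrt{m^4-1})^{-1}$. Thus $g$ has translation length $\cosh^{-1}(m^2)$.

The difference $z_+-z_-$ is real and larger than $4k$. So the axis $l$ of $g$ crosses $pl,\dots,p^kl$. The angles between the oriented lines are distinct, so these crossings are inequivalent. Hence
$$M_k^{(3)}\leqslant\cosh^{-1}(m^2)<\cosh^{-1}(2m^2-1)=2\cosh^{-1}m.$$

\subsection{Large dimension}

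The following construction is in the spirit of the embeddings of trees in \cite{BIM}, and of Kapovich's observation that the Margulis constant of $\bbh^n$ tends to zero (see \cite{Bel}).

Fix $k$ and $\delta>0$. Take an oriented cycle with $2k$ edges and identify opposite vertices. Let $F$ be the fundamental group of the resulting graph, and let $Y$ be its universal cover. Call the lifts of the cycle \emph{strands}. Each edge of the tree $Y$ lies on one strand, and each vertex lies on two.

The stabilizer of a strand is cyclic, and is separable in the free group $F$ by M. Hall's theorem. So for any $r\geqslant1$ there is a normal subgroup $F_0$ of finite index such that distinct strands within distance $r$ lie in different $F_0$-orbits. Call these orbits \emph{colors}, and let $n$ be their number.

Index the spatial coordinates of $\bbr^{n,1}$ by the colors, and let $o=(1,0,\dots,0)$. Let $A_c$ be the translation by $\delta$ along the coordinate axis of color $c$. For vertices $y,y'$, let $D(y,y')$ be the product of the elements $A_c^{\pm1}$ read along the path from $y$ to $y'$, according to the colors and orientations of its edges.

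Each $f\in F$ permutes the colors. Let $\pi(f)$ be the corresponding permutation of coordinates, so that $\pi(f)D(y,y')\pi(f)^{-1}=D(fy,fy')$. For a fixed vertex $y_*$, the formulas
$$\rho(f)=D(y_*,fy_*)\,\pi(f),\qquad \Phi(y)=D(y_*,y)\,o$$
define an isometric action of $F$ on $\bbh^n$ and an equivariant map $\Phi$, which we extend geodesically over the edges. It sends each strand to a geodesic line, with edges of length $\delta$.

A reduced path with $j\leqslant r$ edges consists of runs, of $j_1,j_2,\dots$ edges, along strands of distinct colors. So the distance $d$ between the images of its endpoints satisfies
$$\cosh d=\prod_i\cosh(j_i\delta)\geqslant(\cosh\delta)^j,\qquad\text{and hence}\qquad j\log\cosh\delta\leqslant d\leqslant j\delta.$$
In a Gromov hyperbolic space, a path that is a quasi-geodesic with given constants on all subpaths up to a sufficiently large length is a global quasi-geodesic \cite[Chapter 3]{CDP}. The required length depends only on these constants and on the hyperbolicity constant, which for $\bbh^n$ is independent of $n$. So $\Phi$ is a quasi-isometric embedding if $r$ is large in terms of $\delta$.

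Then $\rho$ is discrete and faithful, and distinct strands have distinct images. The strands cover a closed geodesic of length $2k\delta$ in $\rho(F)\backslash\bbh^n$, and the $k$ vertices of the graph give $k$ inequivalent crossings. Thus $M_k^{(n)}\leqslant2k\delta$.

An action on $\bbh^n$ extends to $\bbh^{n+1}$, so $M_k^{(n)}$ is nonincreasing in $n$. Since $\delta$ was arbitrary, $M_k^{(n)}\to0$. This completes the proof of Theorem \ref{thm:universal}.

\end{document}
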